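\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cC}{\mathcal{C}}

\title[Essential lifts and procongruent almost rigidity]{Essential lifts and procongruent almost rigidity\\ of mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Liu says that a mapping class of a compact orientable surface is determined, up to finitely many conjugacy classes, by the conjugacy class of its outer action on the profinite completion of the surface group. In this paper, a short proof is given. It compares the lifts of two mapping classes by means of ordinary Lefschetz numbers in finite covers, and it bounds Dehn twisting by an elementary lemma on subgroups of surface groups. Twisted homology, Reidemeister torsion, profinite trees, and the profinite detection of the JSJ decomposition are no longer needed.
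\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a $3$--manifold group remember a great deal about the manifold. For a compact orientable $3$--manifold with empty or toral boundary, they leave only finitely many possibilities. This is due to Liu \cite{Liu_hyperbolic} in the hyperbolic case and to Xu \cite{Xu_almost} in general. Xu \cite{Xu_lattices} has recently shown that no ambiguity remains among lattices in $\mathrm{PSL}(2,\mathbb{C})$. These results were preceded by an analogous finiteness theorem about monodromies of surface bundles, which is our subject.

For a compact connected orientable surface $S$, write $\Mod(S)$ for the group of orientation-preserving self-homeomorphisms modulo isotopy, with no condition on the boundary. Following \cite{Liu_mapping}, we call $f,g\in\Mod(S)$ \emph{procongruently conjugate} if their images in $\Out(\widehat{\pi_1(S)})$ are conjugate.

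\begin{theorem}[{Liu \cite[Theorem 1.2]{Liu_mapping}}]\label{main}
Let $S$ be a compact connected orientable surface, and let $f\in\Mod(S)$. The mapping classes procongruently conjugate to $f$ lie in finitely many conjugacy classes of $\Mod(S)$.
\end{theorem}

In Liu's terminology, every mapping class is \emph{procongruently almost rigid}. Stebe's examples \cite{Stebe} on the torus show that more than one conjugacy class may occur. For related rigidity results, see Bridson--Reid--Wilton \cite{BRW} on the once-punctured torus and Wilkes \cite{Wilkes} on monodromies of graph manifolds.

To prove Theorem \ref{main}, one has to bound the stretch factors of the pseudo-Anosov pieces and the twisting along the reduction curves. For the first bound, Liu establishes in turn the invariance of twisted homology, of twisted Reidemeister torsion, of twisted Lefschetz numbers, and of Nielsen numbers. For the second, he locates periodic trajectories in the profinite tree of the geometric decomposition of the mapping torus, using the theorem of Wilton--Zalesskii \cite{WZ_decomposition} that profinite completions detect this decomposition. We give a new proof which keeps the two-part plan and replaces both arguments.

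We work with lifts of a mapping class to the universal cover. A lift is essential if its fixed point class has nonzero index. In a deep enough finite cover, the ordinary Lefschetz number of an essential lift is a positive multiple of that index. Lefschetz numbers are computed from traces on the homology of the cover, and these traces are visible in the profinite completion. Hence a procongruent conjugacy matches up the essential lifts of the two mapping classes (Theorem \ref{matching}). This bounds the stretch factors.

A $k$--fold twist along a reduction curve produces two essential lifts $a$ and $c^ka$, where $c$ is a deck transformation commuting with both. The conjugacy carries them to profinite conjugates of essential lifts of $f$, whose centralizers must then intersect. A double covering argument shows that this can happen in only finitely many relative positions (Lemma \ref{intersection}). So $c^k$ is sent, up to conjugacy, into a finite subset of the surface group that depends only on $f$. This bounds $k$ (Theorem \ref{twisting}). Note that we never need to show that a procongruent conjugacy respects reduction systems, pieces, or boundary curves.

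The only input from $3$--manifold theory is conjugacy separability \cite{HWZ}. It rests on the work of Agol and Wise, and it is also an ingredient of Liu's proof. The other inputs are classical facts about surfaces and fixed points, together with the continuity theorem of \cite{NS}; each is stated where it is used. From \cite{Liu_mapping} we take the idea of using conjugacy separability to prevent the cancellation of indices, the statement of Theorem \ref{matching} (see Sections 9 and 12 there), and the reduction to bounded twisting (Section 10 there). No result of that paper is assumed.

Section \ref{Sec-lifts} sets up lifts and their profinite conjugates. Sections \ref{Sec-essential} and \ref{Sec-twisting} contain the two main arguments. Section \ref{Sec-review} recalls what we need about normal forms, and Section \ref{Sec-proof} deduces Theorem \ref{main}.

\section{Mapping classes and their lifts}\label{Sec-lifts}

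In this section, we fix notation and extract two consequences of conjugacy separability.

\begin{convention}\label{setting}
In Sections \ref{Sec-lifts}--\ref{Sec-review}, the surface $S$ has negative Euler characteristic. We denote by $\pi$ the deck group of a fixed universal cover $\widetilde{S}$, and regard $\pi$ as a subgroup of its profinite completion $\hpi$. A bar denotes closure in $\hpi$.
\end{convention}

For a finite-index subgroup $K\le\pi$, put $S_K=K\backslash\widetilde{S}$. The open subgroup $\ol{K}$ is the profinite completion of $K$. Its abelianization is the torsion-free group $H_1(S_K;\hZ)=H_1(S_K;\Z)\otimes\hZ$, in which we denote the class of $z\in\ol{K}$ by $[z]$. Let $K_n$ be the intersection of all subgroups of $\pi$ of index at most $n$, and put $S_n=S_{K_n}$. The subgroups $\ol{K}_n$ form a decreasing neighborhood basis of $1$ in $\hpi$. Every automorphism of $\hpi$ is continuous \cite{NS}, and so preserves each $\ol{K}_n$.

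Given $f\in\Mod(S)$, choose a representative homeomorphism and a lift $t_f$ of it to $\widetilde{S}$. Conjugation by $t_f$ is an automorphism of $\pi$, and it extends to $\hpi$. Form the semidirect product
$$G_f=\hpi\rtimes\Z,$$
where the generator of $\Z$ acts by this automorphism and is again denoted by $t_f$. The \emph{lifts} of $f$ are identified with the elements of $\pi t_f\subset G_f$. A lift $x$ induces an orientation-preserving homeomorphism $x_n$ of $S_n$.

We say that two elements of $\hpi t_f$ are \emph{conjugate modulo} $K_n$ if their images in $G_f/\ol{K}_n$ are conjugate under $\hpi/\ol{K}_n=\pi/K_n$. If this holds for infinitely many $n$, then the two elements are $\hpi$--conjugate, by compactness.

Suppose that $g$ is procongruently conjugate to $f$. This means that there are an automorphism $\Phi$ of $\hpi$ and an element $w\in\hpi$ with
$$\Phi(t_g\,u\,t_g^{-1})=(wt_f)\,\Phi(u)\,(wt_f)^{-1}$$
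for all $u\in\hpi$. Setting $\Phi(t_g)=wt_f$, we obtain an isomorphism
$$\Phi\colon G_g\to G_f,\qquad \Phi(\hpi)=\hpi,\qquad \Phi(\hpi t_g)=\hpi t_f.$$
We call an isomorphism with these two properties \emph{aligned}.

\begin{theorem}[Hamilton--Wilton--Zalesskii \cite{HWZ}]\label{separability}
The fundamental group of a compact orientable $3$--manifold is conjugacy separable: two elements that are conjugate in every finite quotient are conjugate.
\end{theorem}

(See also \cite{WZ_geometry} for a corrected proof of one lemma of \cite{HWZ}.) The second part of the next lemma is a form of Minasyan's centralizer condition \cite{Minasyan}.

\begin{lemma}\label{lifts}
Let $x$ be a lift of $f\in\Mod(S)$, and let $A$ be its centralizer in $\pi$.
\begin{enumerate}
\item Any lift of $f$ that is $\hpi$--conjugate to $x$ is $\pi$--conjugate to $x$.
\item The centralizer of $x$ in $\hpi$ is $\ol{A}$.
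\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y=uxu^{-1}$ is a lift, where $u\in\ol{K}_n$. Then $yx^{-1}\in\ol{K}_n\cap\pi=K_n$. So $x$ and $y$ both lie in $K_n\rtimes\langle x\rangle$, which is the fundamental group of the mapping torus of $x_n$. They are conjugate in every finite quotient of this group, because the quotient map extends to $\ol{K}_n\rtimes\langle x\rangle$. By Theorem \ref{separability}, they are conjugate by some $\kappa x^j$ with $\kappa\in K_n$. Thus $y=\kappa x\kappa^{-1}$. The case $n=1$ is (1).

For (2), let $z\in\hpi$ commute with $x$. Given $n$, write $z=\gamma^{-1}u$ with $\gamma\in\pi$ and $u\in\ol{K}_n$. Then $uxu^{-1}=\gamma x\gamma^{-1}$ is a lift, so it equals $\kappa x\kappa^{-1}$ for some $\kappa\in K_n$. Hence $\gamma^{-1}\kappa\in A$, and $z=(\gamma^{-1}\kappa)(\kappa^{-1}u)\in A\ol{K}_n$. As $n$ is arbitrary, $z\in\ol{A}$. The reverse inclusion is clear.
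\end{proof}

\section{Essential lifts of mapping classes}\label{Sec-essential}

In this section, we match up the essential lifts of procongruently conjugate mapping classes.

We first recall some terms from \cite[Chapter I]{Jiang_book}. The fixed points of a lift $x$ project onto a possibly empty subset of $S$, called the \emph{fixed point class} of $x$. Its index $\ind(x)\in\Z$ depends only on the $\pi$--conjugacy class of $x$, and does not change when $x$ is carried along a homotopy of the map downstairs. If that map has finitely many fixed points, then $\ind(x)$ is the sum of the local indices over the class. The lift $x$ is \emph{essential} if $\ind(x)\neq0$. The essential lifts of $f$ form finitely many $\pi$--conjugacy classes, whose number is the \emph{Nielsen number} $N(f)$.

\begin{theorem}\label{matching}
Let $f,g\in\Mod(S)$ be procongruently conjugate, and let $\Phi\colon G_g\to G_f$ be an aligned isomorphism. For every essential lift $a$ of $g$, the element $\Phi(a)$ is $\hpi$--conjugate to an essential lift of $f$. Moreover, $N(g)=N(f)$.
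\end{theorem}

The proof uses a standard formula for the Lefschetz number $L(x_n)$; compare \cite[Chapter III]{Jiang_book}.

\begin{lemma}\label{lefschetz}
For every lift $x$ of $f$ and every $n$, there is an integer $m>0$ such that
$$L(x_n)=m\cdot\sum_y\ind(y),$$
where $y$ runs over representatives of the $\pi$--conjugacy classes of essential lifts of $f$ that are conjugate to $x$ modulo $K_n$.
\end{lemma}

\begin{proof}
Let $m$ be the order of the centralizer in $\pi/K_n$ of the image of $x$. Homotope $f$ to a map with finitely many fixed points, all in the interior of $S$. This changes neither side of the formula. Let $p$ be a fixed point, let $\tilde{p}\in\widetilde{S}$ lie over $p$, and let $y$ be the lift that fixes $\tilde{p}$. For $\gamma\in\pi$, the map $x_n$ fixes the image of $\gamma\tilde{p}$ in $S_n$ exactly when $x\in K_n\gamma y\gamma^{-1}$. So $x_n$ has $m$ fixed points over $p$ if $y$ is conjugate to $x$ modulo $K_n$, and none otherwise. Each has the same local index as $p$. Now apply the Lefschetz--Hopf formula to $x_n$.
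\end{proof}

\begin{proof}[Proof of Theorem \ref{matching}]
By Lemma \ref{lifts} (1), for all large $n$, distinct $\pi$--conjugacy classes of essential lifts of $g$ remain non-conjugate modulo $K_n$. For such $n$, Lemma \ref{lefschetz} shows that $L(a_n)$ is a positive multiple of $\ind(a)$, and so is nonzero.

Choose a lift $x$ of $f$ with $\Phi(a)\in\ol{K}_nx$. Since $\Phi$ preserves $\ol{K}_n$, it induces an automorphism of $H_1(S_n;\hZ)$, and this automorphism conjugates the action of $a_n$ to that of $x_n$. The traces of $a_n$ and $x_n$ on $H_1(S_n;\Z)$ therefore agree in $\hZ$, and hence in $\Z$. Both maps act trivially on $H_0$ and $H_2$. We obtain
$$L(x_n)=L(a_n)\neq0.$$
By Lemma \ref{lefschetz} again, $\Phi(a)$ is conjugate modulo $K_n$ to an essential lift of $f$. One of the finitely many classes of essential lifts occurs for infinitely many $n$, and $\Phi(a)$ is $\hpi$--conjugate to the lifts in that class.

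If two essential lifts of $g$ lead to the same class for $f$, then they are $\hpi$--conjugate, and so $\pi$--conjugate by Lemma \ref{lifts} (1). Thus $N(g)\le N(f)$, and equality follows by symmetry.
\end{proof}

\section{Twisting between essential lifts}\label{Sec-twisting}

In this section, we prove the estimate that will control Dehn twisting.

\begin{theorem}\label{twisting}
For every $f\in\Mod(S)$ there is a constant $C(f)$ with the following property. Suppose that $g$ is procongruently conjugate to $f$, and that $a$ is a lift of $g$ commuting with a nontrivial element $c\in\pi$. If $a$ and $c^ka$ are both essential, then $|k|\le C(f)$.
\end{theorem}

We need two lemmas, which concern the surface group alone.

\begin{lemma}\label{homology}\
\begin{enumerate}
\item For every nontrivial $z\in\hpi$ there is a finite-index subgroup $H\le\pi$ such that $[z^e]\neq0$ in $H_1(S_K;\hZ)$, whenever $K\le H$ has finite index, $e\geq1$, and $z^e\in\ol{K}$.
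\item A nontrivial element of $\pi$ is a $k$--th power in $\hpi$ for only finitely many integers $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n$ with $z\notin\ol{K}_n$, and define $H$ by $\ol{H}=\langle z\rangle\ol{K}_n$. Since $z$ survives in the cyclic group $\ol{H}/\ol{K}_n$, its class in $H_1(S_H;\hZ)$ is nonzero. The class of $z^e$ in $H_1(S_K;\hZ)$ maps to $e$ times this class, which is still nonzero. This proves (1).

For (2), let $1\neq w\in\pi$. By (1), there is a normal subgroup $K$, of finite index $e$, such that $[w^e]$ is a nonzero vector of the lattice $H_1(S_K;\Z)$. If $w=z^k$ with $z\in\hpi$, then $[w^e]=k[z^e]$ in $H_1(S_K;\hZ)$. So $k$ divides all the coordinates of that vector.
\end{proof}

The next lemma is closely related to the theorem of Wilton--Zalesskii \cite{WZ_geometry} that malnormality of quasiconvex subgroups passes to profinite closures in virtually special hyperbolic groups. For surfaces there is a direct argument. It uses Scott's theorem \cite{Scott} that every finitely generated subgroup $A$ of a surface group is separable, that is, $A=\bigcap_nK_nA$.

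\begin{lemma}\label{intersection}
For any finitely generated subgroups $A,B\le\pi$, there is a finite set $F\subset\pi$ such that, for all $v\in\hpi$,
$$\ol{A}\cap v\ol{B}v^{-1}\neq\{1\}\quad\Longrightarrow\quad v\in\ol{A}\,F\,\ol{B}.$$
\end{lemma}

\begin{proof}
A surface with boundary is a retract of its double, and a set $F$ that works for the double retracts to one that works for the surface. So we may assume that $S$ is closed and hyperbolic, and also that $A$ and $B$ are nontrivial.

Let $X,Y\subset\widetilde{S}=\mathbb{H}^2$ be the convex hulls of the limit sets of $A$ and $B$. The two groups act cocompactly on $X$ and $Y$, so there is a finite set $F$ with
$$\{\gamma\in\pi\colon X\cap\gamma Y\neq\emptyset\}=AFB.$$
Likewise, the elements $\gamma$ with $X\cap\gamma X\neq\emptyset$ form finitely many double cosets of $A$. By separability, for large $n$, the subgroup $K_n$ meets none of these other than $A$. Then $(K_n\cap A)\backslash X$ embeds in $S_n$, as a simple closed geodesic or a compact subsurface with geodesic boundary. The same applies to $Y$ and, since $K_n$ is normal, to all its translates at once.

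Suppose for a contradiction that $v\notin\ol{A}F\ol{B}$ and $1\neq z\in\ol{A}\cap v\ol{B}v^{-1}$. For a finite-index subgroup $K\le\pi$, write $v=\kappa\gamma$ with $\kappa\in\ol{K}$ and $\gamma\in\pi$. Let $P_K$ and $Q_K$ be the images of $X$ and $\gamma Y$ in $S_K$. They do not depend on the choice of $\gamma$, and are compatible with the covering projections as $K$ varies. If $z^e\in\ol{K}$, then $z^e$ lies in the closure of $K\cap A$, while $\kappa^{-1}z^e\kappa$ lies in the closure of $K\cap\gamma B\gamma^{-1}$. Therefore,
\begin{equation}\label{carried}
[z^e]\in H_1(S_K;\hZ)\text{ comes both from }H_1(P_K;\hZ)\text{ and from }H_1(Q_K;\hZ).
\end{equation}
We construct arbitrarily deep $K$ for which $P_K$ and $Q_K$ are disjoint and their union has connected complement.

For large $n$ we have $v\notin\ol{K}_n\ol{A}F\ol{B}$, because $\ol{A}F\ol{B}$ is compact. So $P_{K_n}$ and $Q_{K_n}$ are disjoint, as well as embedded. Each complementary region is the interior of a compact hyperbolic surface with geodesic boundary, so it has positive genus or at least three boundary curves. By residual finiteness, choose $n'>n$ such that $S_{n'}\to S_n$ unwraps each of these boundary curves at least three times. By the Riemann--Hurwitz formula, every component lying over one of the regions has positive genus. Put $P=P_{K_{n'}}$ and $Q=Q_{K_{n'}}$. These are components of the preimages of $P_{K_n}$ and $Q_{K_n}$. Each complementary region of $P\cup Q$ in $S_{n'}$ contains a component lying over one of the earlier regions, and so has positive genus too.

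Choose in each complementary region of $P\cup Q$ a simple closed curve that does not separate the region. Intersection modulo $2$ with the union of these curves defines a double cover $S_K\to S_{n'}$. It is connected over each region, and trivial over $P$ and $Q$. Thus $P_K$ is one of two copies of $P$, and $Q_K$ is one of two copies of $Q$. The complement of $P_K\cup Q_K$ consists of the other two copies and the connected preimages of the regions. These are attached to one another in the same pattern as in $S_{n'}$, so the complement is connected.

By duality, $H_2(S_K,P_K\cup Q_K;\hZ)$ is now generated over $\hZ$ by the fundamental class of $S_K$. The exact sequence of the pair shows that
$$H_1(P_K;\hZ)\oplus H_1(Q_K;\hZ)\to H_1(S_K;\hZ)$$
is injective. By (\ref{carried}), $[z^e]=0$ whenever $z^e\in\ol{K}$. For large $n$, this contradicts Lemma \ref{homology} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisting}]
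Let $y_1,\dots,y_r$ represent the $\pi$--conjugacy classes of essential lifts of $f$, and let $A_i$ be the centralizer of $y_i$ in $\pi$. Each $A_i$ is finitely generated, as is the fixed subgroup of any automorphism of a word-hyperbolic group \cite{Neumann}. Let $F_{ij}$ be the set given by Lemma \ref{intersection} for $A_i$ and $A_j$. The set
$$W=\{\gamma y_j\gamma^{-1}y_i^{-1}\colon 1\le i,j\le r,\ \gamma\in F_{ij}\}\setminus\{1\}$$
is a finite subset of $\pi$. By Lemma \ref{homology} (2), there is a constant $C(f)\ge0$ such that no element of $W$ is a $k$--th power in $\hpi$ with $|k|>C(f)$.

Let $g,a,c,k$ be as in the statement, with $k\neq0$, and take an aligned isomorphism $\Phi\colon G_g\to G_f$. By Theorem \ref{matching}, after composing $\Phi$ with conjugation by an element of $\hpi$, we have
$$\Phi(a)=y_i,\qquad \Phi(c^ka)=vy_jv^{-1}$$
for some $i,j$ and some $v\in\hpi$. The nontrivial element $z=\Phi(c)$ commutes with both of these, so $z\in\ol{A}_i\cap v\ol{A}_jv^{-1}$ by Lemma \ref{lifts} (2). Lemma \ref{intersection} gives $v=u\gamma u'$ with $u\in\ol{A}_i$, $\gamma\in F_{ij}$, and $u'\in\ol{A}_j$. Since $u$ commutes with $y_i$ and $u'$ commutes with $y_j$,
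$$(u^{-1}zu)^k=u^{-1}\,\Phi(c^ka)\,\Phi(a)^{-1}\,u=\gamma y_j\gamma^{-1}y_i^{-1}.$$
This element is nontrivial because $c^k\neq1$, so it belongs to $W$. Hence $|k|\le C(f)$.
\end{proof}

\section{Review on normal forms}\label{Sec-review}

In this section, we state the facts from Nielsen--Thurston theory that we need. Our general reference is \cite{FM}.

A mapping class $g$ has a \emph{canonical reduction system} $\cC$, a possibly empty multicurve which is the same for all positive powers of $g$. Let $S_\cC$ be the result of cutting $S$ along $\cC$. The stabilizer of $\cC$ in $\Mod(S)$ maps onto a finite-index subgroup of $\Mod(S_\cC)$, and the kernel consists of the multitwists along $\cC$. The first return map of $g$ to each component of $S_\cC$ is periodic or pseudo-Anosov. The \emph{dilatation} $\lambda(g)$ is the largest of the numbers $\mu^{1/\ell}$, where $\mu$ is the stretch factor of a pseudo-Anosov first return map and $\ell$ is its return time. If there is no such map, then $\lambda(g)=1$.

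Some positive power of $g$ has a representative $h$ of the following kind, which we call a \emph{pure standard form}. The curves $\delta\in\cC$ have disjoint invariant annular neighborhoods $[0,1]\times\R/\Z$, on which
$$h(s,\theta)=(s,\theta+k_\delta s),\qquad k_\delta\in\Z.$$
Each complementary piece is invariant, and on it $h$ is the identity or a pseudo-Anosov map in the standard model of \cite{JG}. We call $k_\delta$ the \emph{twist number} along $\delta$. With signs chosen suitably, composing with the Dehn twist $T_\delta$ adds $1$ to $k_\delta$.

\begin{theorem}\label{classical}\
\begin{enumerate}
\item \textup{(Jiang \cite[Theorem 3.7]{Jiang_periodic}.)} For every $g\in\Mod(S)$,
$$\lambda(g)=\limsup_{m\to\infty}\,\max\{1,N(g^m)\}^{1/m}.$$
\item \textup{(Arnoux--Yoccoz and Ivanov; see \cite[Theorems 7.14 and 14.9]{FM}.)} For any constant $D$, the elements of $\Mod(S)$ that are periodic, or pseudo-Anosov with stretch factor at most $D$, lie in finitely many conjugacy classes.
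\item \textup{(Jiang--Guo \cite[Lemma 3.6]{JG}.)} For a pure standard form, every fixed point class that contains a boundary circle of one of the annuli has negative index.
\end{enumerate}
\end{theorem}

\section{Procongruent almost rigidity}\label{Sec-proof}

In this section, we deduce Theorem \ref{main} from Theorems \ref{matching} and \ref{twisting}.

We first dispose of the cases with $\chi(S)\ge0$. For a sphere, a disk, or an annulus, $\Mod(S)$ is finite. For a torus, $\Mod(S)=\mathrm{SL}(2,\Z)$, and procongruent conjugacy is conjugacy in $\mathrm{GL}(2,\hZ)$, which preserves the trace $\tau$. If $\tau\neq\pm2$, there are finitely many conjugacy classes with trace $\tau$, by the finiteness of the class number of integral binary quadratic forms of discriminant $\tau^2-4$. If $\tau=\pm2$, then $g$ is conjugate to $\pm\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. Here $|k|$ is determined by the ideal of $\hZ$ generated by the entries of $g\mp I$, which is invariant under conjugacy in $\mathrm{GL}(2,\hZ)$.

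Now let $\chi(S)<0$. Suppose for a contradiction that $\mathcal{G}$ is an infinite family of pairwise non-conjugate mapping classes, all procongruently conjugate to $f$. We are free to conjugate members of $\mathcal{G}$ individually, and to pass to infinite subfamilies.

For $g\in\mathcal{G}$ and $m\geq1$, the powers $g^m$ and $f^m$ are procongruently conjugate, so $N(g^m)=N(f^m)$ by Theorem \ref{matching}. By Theorem \ref{classical} (1),
$$\lambda(g)=\lambda(f).$$

There are finitely many multicurves up to homeomorphism, so we may assume that all $g\in\mathcal{G}$ have the same canonical reduction system $\cC$. An element of $\Mod(S_\cC)$ is determined up to conjugacy by its permutation of the components and the conjugacy classes of its first return maps. By Theorem \ref{classical} (2), applied to the components, the images of the members of $\mathcal{G}$ lie in finitely many conjugacy classes of $\Mod(S_\cC)$. Each such class is a finite union of orbits under the stabilizer of $\cC$, whose image has finite index. So we may assume that all these images coincide. Fixing $g_0\in\mathcal{G}$, we can then write every $g\in\mathcal{G}$ as
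$$g=g_0T_g,\qquad T_g=\prod_{\delta\in\cC}T_\delta^{e_\delta(g)}.$$

Conjugating $g$ by $T_\delta$ lowers the exponent at $\delta$ by $1$ and raises the exponent at $g_0^{-1}(\delta)$ by $1$. Hence the conjugacy class of $g$ is determined by the sums
$$e_O(g)=\sum_{\delta\in O}e_\delta(g),$$
where $O$ runs over the $g_0$--orbits in $\cC$. Since $\mathcal{G}$ is infinite, some $e_O(g)$ is unbounded on $\mathcal{G}$. Fix such an orbit $O$ and a curve $\delta\in O$.

Choose $d\geq1$ such that $g_0^d$ has a pure standard form $h_0$, and let $k_0$ be its twist number along $\delta$. Since
$$g^d=g_0^d\prod_{j=0}^{d-1}g_0^{-j}T_g\,g_0^{j},$$
a pure standard form $h$ of $g^d$ is obtained from $h_0$ by changing the twist numbers. The twist number of $h$ along $\delta$ is
$$k(g)=k_0+\frac{d}{|O|}\,e_O(g),$$
which is unbounded on $\mathcal{G}$.

Finally, lift the annulus around $\delta$ to a strip $[0,1]\times\R$ in $\widetilde{S}$. Let $c\in\pi$ be the deck transformation that acts on the strip by $(s,\theta)\mapsto(s,\theta-1)$. Let $a$ be the lift of $h$ that acts on it by $(s,\theta)\mapsto(s,\theta+k(g)s)$. Then $a$ commutes with $c$. The lift $a$ fixes one boundary line of the strip pointwise, and $c^{k(g)}a$ fixes the other. By Theorem \ref{classical} (3), both lifts are essential. Theorem \ref{twisting}, applied to $f^d$ and $g^d$, gives
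$$|k(g)|\le C(f^d)$$
for all $g\in\mathcal{G}$. This contradiction proves Theorem \ref{main}. \qed

\begin{thebibliography}{HamWZ13}

\bibitem[BriRW17]{BRW}
M.~Bridson, A.~Reid, and H.~Wilton, \textit{Profinite rigidity and surface bundles over the circle}, Bull.~Lond.~Math.~Soc.~\textbf{49} (2017), 831--841.

\bibitem[FarM12]{FM}
B.~Farb and D.~Margalit, \textit{A Primer on Mapping Class Groups}, Princeton University Press, Princeton, NJ, 2012.

\bibitem[HamWZ13]{HWZ}
E.~Hamilton, H.~Wilton, and P.~Zalesskii, \textit{Separability of double cosets and conjugacy classes in 3-manifold groups}, J.~Lond.~Math.~Soc.~(2) \textbf{87} (2013), 269--288.

\bibitem[Jia83]{Jiang_book}
B.~Jiang, \textit{Lectures on Nielsen Fixed Point Theory}, Contemp.~Math.~14, Amer.~Math.~Soc., Providence, RI, 1983.

\bibitem[Jia96]{Jiang_periodic}
B.~Jiang, \textit{Estimation of the number of periodic orbits}, Pacific J.~Math.~\textbf{172} (1996), 151--185.

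\bibitem[JiaG93]{JG}
B.~Jiang and J.~Guo, \textit{Fixed points of surface diffeomorphisms}, Pacific J.~Math.~\textbf{160} (1993), 67--89.

\bibitem[Liu23a]{Liu_mapping}
Y.~Liu, \textit{Mapping classes are almost determined by their finite quotient actions}, Duke Math.~J.~\textbf{172} (2023); arXiv:1906.03602.

\bibitem[Liu23b]{Liu_hyperbolic}
Y.~Liu, \textit{Finite-volume hyperbolic 3-manifolds are almost determined by finite quotient groups}, Invent.~Math.~\textbf{231} (2023); arXiv:2011.09412.

\bibitem[Min12]{Minasyan}
A.~Minasyan, \textit{Hereditary conjugacy separability of right angled Artin groups and its applications}, Groups Geom.~Dyn.~\textbf{6} (2012), 335--388.

\bibitem[Neu92]{Neumann}
W.~D.~Neumann, \textit{The fixed group of an automorphism of a word hyperbolic group is rational}, Invent.~Math.~\textbf{110} (1992), 147--150.

\bibitem[NikS07]{NS}
N.~Nikolov and D.~Segal, \textit{On finitely generated profinite groups. I. Strong completeness and uniform bounds}, Ann.~of Math.~(2) \textbf{165} (2007), 171--238.

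\bibitem[Sco78]{Scott}
P.~Scott, \textit{Subgroups of surface groups are almost geometric}, J.~London Math.~Soc.~(2) \textbf{17} (1978), 555--565; correction, \textbf{32} (1985), 217--220.

\bibitem[Ste72]{Stebe}
P.~F.~Stebe, \textit{Conjugacy separability of groups of integer matrices}, Proc.~Amer.~Math.~Soc.~\textbf{32} (1972), 1--7.

\bibitem[Wlk18]{Wilkes}
G.~Wilkes, \textit{Profinite rigidity of graph manifolds, II: knots and mapping classes}, arXiv:1801.06386.

\bibitem[WltZ17]{WZ_geometry}
H.~Wilton and P.~Zalesskii, \textit{Distinguishing geometries using finite quotients}, Geom.~Topol.~\textbf{21} (2017), 345--384.

\bibitem[WltZ19]{WZ_decomposition}
H.~Wilton and P.~Zalesskii, \textit{Profinite detection of 3-manifold decompositions}, Compos.~Math.~\textbf{155} (2019), 246--259.

\bibitem[Xu24]{Xu_almost}
X.~Xu, \textit{Profinite almost rigidity in 3-manifolds}, arXiv:2410.16002.

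\bibitem[Xu26]{Xu_lattices}
X.~Xu, \textit{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb{C})$}, arXiv:2608.07350.

\end{thebibliography}

\end{document}
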